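\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ex}[The]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\vspace{2ex}}

\begin{document}

\begin{center}
{\Large\bf Kodaira's K\"ahler Criterion in Higher Dimension\\
and Degeneration of Certain Spectral Sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} Let $X$ be a compact complex manifold of dimension $n\geq 3$ with a Hermitian metric $\omega$ such that $\p\pb\omega^{n-2}=\p\pb\omega^{n-3}=0$. We prove that $X$ is K\"ahler if and only if its first Betti number is twice its Aeppli number $h^{1,0}_A$. This extends Kodaira's criterion for surfaces to a class of manifolds of arbitrary dimension which contains all Guan--Li manifolds, as well as manifolds with no SKT metric. We also obtain a Hodge index theorem in bidegree $(2,1)$ for this class. In the second part we consider the spectral sequence of a pair $(N,F)$ of complementary holomorphic foliations. Its second page is finite-dimensional whenever $F$ is transversely Hermitian, and it degenerates there if the leaves of $F$ are moreover K\"ahler.}

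\section{Introduction}

In [Pop16], Popovici looked for metric conditions forcing the degeneration of two spectral sequences on a compact complex manifold: the Fr\"olicher spectral sequence and the one defined by two complementary foliations. We take up these two questions in Parts I and II. All manifolds are connected.

\vspace{2ex}

{\bf Part I.} The candidate condition in [Pop16] was the existence of an SKT metric, that is, one with $\p\pb\omega=0$. By Latorre--Ugarte--Villacampa [LUV22] and Kasuya--Stelzig [KS23], this does not imply degeneration at $E_2$, or at any fixed page. One may ask instead for a metric condition that makes a manifold behave like a surface, where a single invariant of degree one decides whether K\"ahler Hodge theory is available. This invariant is
$$\delta(X):=h^{1,0}_A(X)-h^{1,0}_{BC}(X)\geq 0,$$
the difference between the Aeppli and Bott--Chern numbers in bidegree $(1,0)$. On a surface it vanishes exactly when $b_1$ is even. By Kodaira's criterion, for which Buchdahl [Buc99] and Lamari [Lam99] gave direct proofs, this happens exactly when the surface is K\"ahler.

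On a manifold of dimension $n\geq 3$ we consider Hermitian metrics such that
\begin{equation}\label{cond}
\p\pb\omega^{n-2}=0 \hspace{2ex}\mbox{and}\hspace{2ex} \p\pb\omega^{n-3}=0.
\end{equation}
The first equation is the astheno-K\"ahler condition of Jost and Yau [JY93]. Our main result is the following.

\begin{The}\label{main}
Let $X$ be a compact complex manifold of dimension $n\geq 3$ with a Hermitian metric satisfying (\ref{cond}). Then $\delta(X)\in\{0,1\}$ and the following are equivalent:

$(a)$ $X$ admits a K\"ahler metric;

$(b)$ $\delta(X)=0$;

$(c)$ $b_1(X)=2h^{1,0}_A(X)$;

$(d)$ every class in $H^{0,1}_{\pb}(X)$ has a $d$-closed representative, and no non-zero holomorphic $2$-form is $\p$-exact.
\end{The}

A metric with $\p\pb\omega=\p\pb\omega^2=0$ has all its powers $\p\pb$-closed. These are the {\it Guan--Li metrics} of the theory of Hermitian Monge--Amp\`ere equations [GL10]. They satisfy (\ref{cond}), so we get the following statement, whose last part uses Kodaira's embedding theorem.

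\begin{Cor}
A compact complex manifold $X$ of dimension $n\geq 3$ with a Guan--Li metric is K\"ahler if and only if $b_1=2h^{1,0}_A$. In particular, this one equality forces its Fr\"olicher spectral sequence to degenerate at $E_1$ in all degrees. If $h^{0,1}=h^{2,0}=0$, then $X$ is projective.
\end{Cor}

For $n=3$, condition (\ref{cond}) is the SKT condition and the criterion is due to Ren and Tang [RT26]. This is the closest earlier result. The bound $\delta\leq 1$ on astheno-K\"ahler manifolds is due to Chiose and R\u{a}sdeaconu [CR23]. The new content of Theorem \ref{main} is the implication $(b)\Rightarrow(a)$ for $n\geq 4$. No SKT metric is assumed, and there are manifolds satisfying (\ref{cond}) that have none (Example \ref{CE}).

The proof uses the Hodge--Riemann form on $(2,1)$-forms,
$$Q(A,B):=\int_X i\,A\wedge\bar B\wedge\omega^{n-3}.$$
We enlarge the space of $\p\pb$-exact forms to a space on which $Q\geq 0$, and we look for primitive forms in it. This is a Fredholm problem of index $h^{1,0}_{BC}+1$. Since $Q$ is negative definite on primitive forms, each solution gives a linear relation. When $\delta(X)=0$, one of these relations says that $\p\omega$ is $\p\pb$-exact. Then $\omega$ is Hermitian-symplectic, and we conclude by Chen and Zheng's solution [CZ26] of the Streets--Tian conjecture. Playing an intersection form against primitive forms is the classical method on surfaces, see [Buc99].

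The same Fredholm problem gives a Hodge index theorem that holds whether or not $X$ is K\"ahler.

\begin{The}\label{HR}
Let $\omega$ satisfy (\ref{cond}). Let $A$ be a $d$-closed $(2,1)$-form such that $\int_XA\wedge\bar h\wedge\omega^{n-2}=0$ for all $d$-closed $(1,0)$-forms $h$. Then $Q(A,A)\leq 0$, with equality if and only if $A\in\C\,\p\omega+\im\p\pb$.
\end{The}

We have not been able to prove Theorem \ref{main} for arbitrary SKT metrics in dimension $n\geq 4$. Nor do we determine the page at which the Fr\"olicher spectral sequence degenerates when (\ref{cond}) holds and $\delta(X)=1$.

\vspace{2ex}

{\bf Part II.} Suppose that $T^{1,0}X=N\oplus F$, where $N$ and $F$ are integrable holomorphic subbundles. The splitting $\p=\p_N+\p_F$ makes the smooth $(k,0)$-forms into a double complex ${\cal E}^{p,q}$, with spectral sequence $E_r(N,F)$. In [Pop16, Theorem 1.4], finite-dimensionality of $E_2$ and degeneration at $E_2$ are deduced from the hypotheses
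\begin{equation}\label{pop}
[\p_N,\p_F^\star]=0\hspace{2ex}\mbox{and}\hspace{2ex}\ker\Delta'_N+\ker\Delta'_F={\cal E}^{p,q}.
\end{equation}
Finding an elliptic theory to replace the second hypothesis is left there for future work. That hypothesis never holds when $N$ and $F$ both have positive rank (Remark \ref{vac}). The next result removes it. The terminology is recalled in \S\ref{rev2}.

\begin{The}\label{fol}
Let $X$ be a compact complex manifold with complementary regular holomorphic foliations $(N,F)$ and a product metric $\omega=\omega_N+\omega_F$.

$(a)$ If $\omega_N$ is constant along the leaves of $F$, then $\dim E_2^{p,q}(N,F)<\infty$ for all $p,q$.

$(b)$ If, in addition, $\omega$ restricts to a K\"ahler metric on every leaf of $F$, the spectral sequence degenerates at $E_2$.

$(c)$ If $[\p_N,\p_F^\star]=0$, with no other assumption, then $E_2^{p,q}(N,F)\simeq\ker\Delta'\cap{\cal E}^{p,q}$ and the spectral sequence degenerates at $E_2$. This applies to every bundle-like metric.
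\end{The}

The filtered homotopy behind $(a)$ adapts Sarkaria's idea [Sar78] for the de Rham spectral sequence of a foliation. Part $(b)$ uses the leafwise heat flow of \'Alvarez L\'opez and Kordyukov [AK01], which Deninger and Singhof [DS02] applied to K\"ahler leaves.

\begin{center}{\Large\bf Part I: The K\"ahler criterion}\end{center}

\section{Review of standard material}

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n\geq 3$. The space $H^{1,0}_{BC}$ consists of the $d$-closed $(1,0)$-forms, and
$$H^{1,0}_A=\{\psi\in C^\infty_{1,0}\,:\,\p\pb\psi=0\}\,/\,\p C^\infty_{0,0}.$$
Pluriharmonic functions on $X$ are constant, so $H^{1,0}_{BC}$ injects into $H^{1,0}_A$. Thus $\delta(X)=0$ means that every $\p\pb$-closed $(1,0)$-form equals $h+\p f$ with $dh=0$. On K\"ahler manifolds this follows from the $\p\pb$-lemma.

\begin{Lem}\label{equiv}
Conditions $(b)$, $(c)$ and $(d)$ of Theorem \ref{main} are equivalent on every compact complex manifold.
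\end{Lem}

\pf Consider the map $H^1(X,\C)\to H^{1,0}_A\oplus H^{0,1}_A$. If $\p f+\pb g$ is closed, then $g-f$ is pluriharmonic, so the form equals $df$. Hence the map is injective, and $(c)$ says that it is onto. This clearly follows from $(b)$. Conversely, if $([\psi],0)$ is in the image, then some form $\psi+\p f+\pb g$ is closed. So is $\psi+\p(f-g)$, which gives $(b)$.

If $\p\pb\psi=0$, the form $\p\psi$ is holomorphic and $\p$-exact. Under $(d)$ it vanishes, and applying $(d)$ to $\bar\psi$ gives $\psi=h+\p f$. Conversely, $(b)$ applies to every $\psi$ for which $\p\psi$ is zero or holomorphic, and this gives $(d)$. \epf

Let $\Lambda$ be the adjoint of $\omega\wedge\cdot$. A form $A$ is {\it primitive} if $\Lambda A=0$. The pointwise Hodge--Riemann relations give
\begin{equation}\label{prim}
Q(A,A)<0\hspace{2ex}\mbox{for every non-zero primitive $(2,1)$-form }A.
\end{equation}
They also give $\sigma\wedge\bar\sigma\wedge\omega^{n-2}\geq 0$ for $(2,0)$-forms $\sigma$ and $\eta\wedge\bar\eta\wedge\omega^{n-2}\leq 0$ for primitive $(1,1)$-forms $\eta$, with equality only where the form vanishes.

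Let $\tau=[\Lambda,\p\omega\wedge\cdot]$, an operator of order zero. The commutation relation $(\p+\tau)^\star=i[\Lambda,\pb]$ of [Dem97, VII, \S1] gives the first of the following identities for $(1,0)$-forms $\psi$:
\begin{equation}\label{comm}
\Lambda(i\pb\p\psi)=\p^\star\p\psi+\tau^\star\p\psi,\hspace{5ex}\Lambda(\psi\wedge\omega)=(n-1)\,\psi.
\end{equation}

We include the short proof of the next bound.

\begin{Lem}[{[CR23]}]\label{CR}
If $\p\pb\omega^{n-2}=0$, then $\delta(X)\leq 1$.
\end{Lem}

\pf Let $\gamma$ be a Gauduchon metric conformal to $\omega$ [Gau77]. It suffices to show that the kernel of the linear form $[\psi]\mapsto\int_X\pb\psi\wedge\gamma^{n-1}$ on $H^{1,0}_A$ lies in $H^{1,0}_{BC}$.

For $[\psi]$ in this kernel, the equation $\Lambda\p\pb f=\Lambda\pb\psi$ has a solution. Replacing $\psi$ by $\psi+\p f$, we may assume that $\eta:=\pb\psi$ is primitive. With $\sigma:=\p\psi$ we have $\p\pb(\psi\wedge\bar\psi)=\eta\wedge\bar\eta-\sigma\wedge\bar\sigma$. Its integral against $\omega^{n-2}$ vanishes, so $\eta=\sigma=0$. \epf

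The metric $\omega$ is {\it Hermitian-symplectic} if it is the $(1,1)$-part of a closed real $2$-form. We shall use the following result.

\begin{The}[{[CZ26, Corollary 2]}]\label{CZ}
A compact complex manifold with a Hermitian-symplectic metric admits a K\"ahler metric.
\end{The}

\section{A non-negative subspace for the Hodge--Riemann form}

From now until Example \ref{CE}, $\omega$ satisfies (\ref{cond}). Put
$$\kappa:=\frac{n-2}{n-1}\in(0,1),\hspace{3ex} a:=i\p\pb\omega\wedge\omega^{n-2},\hspace{3ex} b:=i\p\omega\wedge\pb\omega\wedge\omega^{n-3}.$$
For $1\leq k\leq n-1$ we have
\begin{equation}\label{powers}
i\p\pb\omega^k\wedge\omega^{n-k-1}=k\,\big(a+(k-1)\,b\big).
\end{equation}
It follows that $a=0$. Indeed, for $n=3$ we take $k=1$. For $n\geq 4$ we take $k=n-2$ and $k=n-3$.

For $(1,0)$-forms we write $(\xi,\xi'):=\int_Xi\xi\wedge\bar\xi'\wedge\omega^{n-1}$ and $\|\xi\|^2:=(\xi,\xi)$. This is a positive multiple of the $L^2$ inner product.

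\begin{Def}
For a smooth function $f:X\to\C$ and a form $h\in H^{1,0}_{BC}$, set
$$M(f,h):=(\p f+h)\wedge\omega+(n-2)\,f\,\p\omega\in C^\infty_{2,1}.$$
\end{Def}

The coefficient $n-2$ is chosen so that
\begin{equation}\label{Mexact}
M(f,h)\wedge\omega^{n-3}=\p(f\omega^{n-2})+h\wedge\omega^{n-2}.
\end{equation}

\begin{Prop}\label{positive}
Let $Z$ be a $\p\pb$-exact $(2,1)$-form and let $A=Z+M(f,h)$. Then
\begin{equation}\label{key}
Q(A,A)=(1-\kappa)\,\|\p f+h\|^2+\kappa\,\|h\|^2+\kappa\,\|\p\bar f\|^2.
\end{equation}
In particular $Q(A,A)\geq 0$, with equality if and only if $h=0$ and $f$ is constant.
\end{Prop}

\pf Write $M=M(f,h)$ and $Z=\pb\sigma$, where $\sigma$ is a $\p$-exact $(2,0)$-form. Since $\p\sigma=0$, we have $Z\wedge\bar Z=-\p\pb(\sigma\wedge\bar\sigma)$. The second equation in (\ref{cond}) then gives $Q(Z,Z)=0$. By the first equation in (\ref{cond}), the right-hand side of (\ref{Mexact}) is $\p\pb$-closed, so $Q(M,Z)=0$. Therefore $Q(A,A)=Q(M,M)$.

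Put $\xi:=\p f+h$ and $\Phi:=\omega^{n-1}$. Since $(n-2)\,\pb\omega\wedge\omega^{n-2}=\kappa\,\pb\Phi$, expanding gives
\begin{equation}\label{expand}
Q(M,M)=\|\xi\|^2+2\kappa\,\mathrm{Re}\int_Xi\bar f\,\xi\wedge\pb\Phi+(n-2)^2\int_X|f|^2\,b.
\end{equation}
We have $\pb\xi=-\p\pb f$, so Stokes' theorem yields
$$\int_Xi\bar f\,\xi\wedge\pb\Phi=\int_Xi\,\pb(\bar f\xi)\wedge\Phi=-(\xi,\p f)-\int_X\bar f\,i\p\pb f\wedge\Phi.$$
To compute the real part of the last integral, we use
$$i\p\pb|f|^2=2\,\mathrm{Re}\,(\bar f\,i\p\pb f)+i\p f\wedge\pb\bar f+i\p\bar f\wedge\pb f.$$
Integrating against $\Phi$, we get
$$-2\,\mathrm{Re}\int_X\bar f\,i\p\pb f\wedge\Phi=\|\p f\|^2+\|\p\bar f\|^2-\int_X|f|^2\,i\p\pb\Phi.$$
By (\ref{powers}) with $k=n-1$ and by $a=0$, we have $\kappa\,i\p\pb\Phi=(n-2)^2\,b$. The terms containing $|f|^2$ thus cancel in (\ref{expand}), which becomes
$$Q(M,M)=\|\xi\|^2-2\kappa\,\mathrm{Re}\,(\xi,\p f)+\kappa\,\|\p f\|^2+\kappa\,\|\p\bar f\|^2.$$
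This is (\ref{key}), because $\xi-\p f=h$. \epf

\section{A Fredholm operator and its kernel}

Let $W^s_{p,q}$ be the Sobolev space of $(p,q)$-forms of order $s$, and let $\dot W^s_{0,0}$ be the subspace of $W^s_{0,0}$ of functions with zero mean. We define
$$P:W^2_{1,0}\oplus W^1_{0,0}\oplus H^{1,0}_{BC}\longrightarrow W^0_{1,0}\oplus\dot W^1_{0,0},$$
$$P(\psi,f,h):=\Big(\Lambda\big(i\pb\p\psi+\tfrac{1}{n-1}\,M(f,h)\big),\ \p^\star\psi\Big).$$

\begin{Lem}\label{index}
The operator $P$ is Fredholm of index $h^{1,0}_{BC}+1$. If $P(\psi,f,h)$ is smooth, then so are $\psi$ and $f$.
\end{Lem}

\pf For $s\geq 0$, consider first
$$P_0:W^{s+2}_{1,0}\oplus W^{s+1}_{0,0}\longrightarrow W^s_{1,0}\oplus\dot W^{s+1}_{0,0},\hspace{3ex}P_0(\psi,f):=(\p^\star\p\psi+\p f,\ \p^\star\psi).$$
The Hodge decomposition for $\Delta'=\p\p^\star+\p^\star\p$ reads
$$W^s_{1,0}={\cal H}\oplus\p W^{s+1}_{0,0}\oplus\p^\star W^{s+1}_{2,0},\hspace{3ex}{\cal H}:=\ker\Delta'.$$
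The three terms of $P_0$ act separately:

$\bullet$ $\p^\star\p$ maps $\p^\star W^{s+3}_{2,0}$ isomorphically onto $\p^\star W^{s+1}_{2,0}$ and kills the other two summands;

$\bullet$ $\p^\star$ maps $\p W^{s+3}_{0,0}$ isomorphically onto $\dot W^{s+1}_{0,0}$ and kills the other two summands;

$\bullet$ $f\mapsto\p f$ has image $\p W^{s+1}_{0,0}$ and its kernel consists of the constants.

\noindent So $P_0$ has kernel ${\cal H}\oplus\C$ and cokernel ${\cal H}$ for every $s$. Its index is $1$. By (\ref{comm}),
$$P(\psi,f,h)=P_0(\psi,f)+\big(\tau^\star\p\psi+\kappa f\,\Lambda\p\omega+h,\ 0\big).$$
The second term is bounded with values in $W^1_{1,0}$, hence compact with values in $W^0_{1,0}$. The summand $H^{1,0}_{BC}$ of the domain adds its dimension to the index. This proves the first claim.

Suppose that $P(\psi,f,h)$ is smooth and that $(\psi,f)\in W^{s+1}_{1,0}\oplus W^s_{0,0}$ for some $s\geq 1$. Then $P_0(\psi,f)\in W^s_{1,0}\oplus\dot W^{s+1}_{0,0}$. The description of $P_0$ gives $(\psi,f)\in W^{s+2}_{1,0}\oplus W^{s+1}_{0,0}$, and smoothness follows by induction. \epf

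Put $\varepsilon(\omega):=1$ if $\p\omega\in\im\p\pb$, and $\varepsilon(\omega):=0$ otherwise.

\begin{Prop}\label{count}
We have $\delta(X)+\varepsilon(\omega)=1+\dim\mathrm{coker}\,P$.
\end{Prop}

\pf Let $(\psi,f,h)\in\ker P$. The smooth form $A:=(n-1)\,i\pb\p\psi+M(f,h)$ is primitive, while $Q(A,A)\geq 0$ by Proposition \ref{positive}. So $A=0$ by (\ref{prim}). The equality case of Proposition \ref{positive} then shows that $h=0$ and that $f$ is constant. Hence
$$\ker P=\{(\psi,c,0)\,:\,c\in\C,\hspace{1ex}\p^\star\psi=0,\hspace{1ex}i\pb\p\psi+\kappa c\,\p\omega=0\},$$
the reverse inclusion being obvious.

Every class in $H^{1,0}_A$ has a unique representative with $\p^\star\psi=0$. The elements of $\ker P$ with $c=0$ therefore form a space of dimension $h^{1,0}_A$. An element with $c\neq 0$ exists if and only if $\varepsilon(\omega)=1$. Thus $\dim\ker P=h^{1,0}_A+\varepsilon(\omega)$, and Lemma \ref{index} completes the proof. \epf

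\section{Proofs of the main results}

\noindent{\it Proof of Theorem \ref{main}.} In view of Lemmas \ref{equiv} and \ref{CR}, and since $(a)$ implies $(b)$, only $(b)\Rightarrow(a)$ remains. If $\delta(X)=0$, Proposition \ref{count} gives $\varepsilon(\omega)=1$. So $\p\omega=\p\pb\psi$ for some smooth $(1,0)$-form $\psi$. The real $2$-form
$$\Omega:=\p\psi+\omega+\pb\bar\psi$$
satisfies $(d\Omega)^{3,0}=0$ and $(d\Omega)^{2,1}=\pb\p\psi+\p\omega=0$. Hence it is closed and $\omega$ is Hermitian-symplectic. By Theorem \ref{CZ}, $X$ is K\"ahler. \epf

\noindent{\it Proof of Theorem \ref{HR}.} We have just seen that $\varepsilon(\omega)=1$ implies that $X$ is K\"ahler, hence that $\delta(X)=0$. Together with Lemma \ref{CR}, this gives $\delta(X)+\varepsilon(\omega)\leq 1$ in all cases. By Proposition \ref{count}, $P$ is surjective. Applying this to $(-\Lambda A,0)$, we find $Z\in\im\p\pb$, a smooth function $f$ and $h\in H^{1,0}_{BC}$ such that
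$$A_0:=A+B\hspace{1ex}\mbox{is primitive, where}\hspace{1ex}B:=Z+M(f,h).$$

Since $A$ is $d$-closed, $A\wedge\omega^{n-3}$ is $\p\pb$-closed, so $Q(A,Z)=0$. By (\ref{Mexact}), Stokes' theorem and the hypothesis on $A$, we also have $Q(A,M(f,h))=0$. Therefore
$$Q(A,A)=Q(A_0,A_0)-Q(B,B)\leq 0$$
by (\ref{prim}) and Proposition \ref{positive}. If equality holds, then $A_0=0$, $h=0$ and $f$ is constant, so $A=-B\in\C\,\p\omega+\im\p\pb$. The converse follows from (\ref{key}). \epf

The product of a Gauduchon metric on a surface with a K\"ahler metric is a Guan--Li metric. So both values of $\delta$ occur in Theorem \ref{main} in every dimension. The next example shows that (\ref{cond}) reaches beyond SKT manifolds, and that the parity of $b_1$ cannot replace $\delta$.

\begin{Ex}\label{CE}{\rm
Let $m\geq 2$ and $X=S^{2m+1}\times S^{2m+1}$, so that $n=2m+1$. Let $\theta_1,\theta_2$ be the standard contact forms. The forms $\omega_j:=d\theta_j$ are pulled back from Fubini--Study forms on the factors of $\C\mathbb{P}^m\times\C\mathbb{P}^m$. Put
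$$\lambda:=1+i\sqrt{2m-1},\hspace{3ex}\varphi:=\lambda\theta_1+\bar\lambda\theta_2.$$
Give $X$ the Calabi--Eckmann structure for which $\varphi$ has type $(1,0)$, and the metric $\omega:=\omega_0+i\varphi\wedge\bar\varphi$, where $\omega_0:=\omega_1+\omega_2$. With $\eta:=d\varphi$, we have
$$\p\pb\omega^k=ik\,\eta\wedge\bar\eta\wedge\omega_0^{k-1},\hspace{3ex}\eta\wedge\bar\eta=2m\,(\omega_1^2+\omega_2^2)-4(m-1)\,\omega_1\wedge\omega_2.$$
The form $\eta\wedge\bar\eta\wedge\omega_0^{2m-3}$ is a multiple of $\omega_1^m\wedge\omega_2^{m-1}+\omega_1^{m-1}\wedge\omega_2^m$, with coefficient
$$\binom{2m-3}{m-1}\Big(2m\Big(1+\frac{m-2}{m}\Big)-4(m-1)\Big)=0.$$
So (\ref{cond}) holds. Here $b_1=0$, and the class of $\varphi$ shows that $\delta(X)=1$. By [Cav12], $X$ has no SKT metric.}
\end{Ex}

\begin{center}{\Large\bf Part II: The spectral sequence of a pair of foliations}\end{center}

\section{Review of standard material}\label{rev2}

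We use the notation of [Pop16]. There are local holomorphic coordinates $(z',z'')$ in which $N$ is spanned by the $\p/\p z'_j$ and $F$ by the $\p/\p z''_l$. Changes of such coordinates act separately on $z'$ and $z''$. The space ${\cal E}^{p,q}$ consists of the smooth sections of $\Lambda^pN^\star\otimes\Lambda^qF^\star$, and $\p_N$, $\p_F$ differentiate in $z'$, $z''$ respectively.

The spectral sequence is that of the filtration ${\cal F}^p:=\bigoplus_{s\geq p}{\cal E}^{s,\bullet}$. Thus $E_1$ is the $\p_F$-cohomology and $d_1$ is induced by $\p_N$. With $Z^p_r:=\{x\in{\cal F}^p:\p x\in{\cal F}^{p+r}\}$, we have
\begin{equation}\label{E2}
E_2^{p,\bullet}=Z_2^p\,/\,(\p Z_1^{p-1}+Z_1^{p+1}).
\end{equation}

A {\it product metric} $\omega=\omega_N+\omega_F$ is one for which $N$ and $F$ are orthogonal. We say that $\omega_N$ is {\it constant along the leaves of $F$} if its coefficients depend only on $z'$. Such a metric exists precisely when $F$ is transversely Hermitian. The metric is {\it bundle-like} if, in addition, the coefficients of $\omega_F$ depend only on $z''$. Brackets are graded commutators, $\Delta'_N:=[\p_N,\p_N^\star]$ and $\Delta'_F:=[\p_F,\p_F^\star]$.

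\begin{Rem}\label{vac}{\rm
Every function in $\ker\Delta'_N+\ker\Delta'_F$ is killed by $\p_N\p_F$. A smooth function equal to $z'_1z''_1$ near a point is not. So the second condition in (\ref{pop}) fails for $p=q=0$ as soon as both foliations have positive rank.}
\end{Rem}

We shall use the following result.

\begin{The}[{[AK01]}]\label{AK}
Consider a Riemannian foliation of a closed manifold, with a metric whose transverse part is holonomy invariant. Let $V$ be a vector bundle with a metric and a flat metric connection along the leaves. Let $\Delta_F$ be the leafwise de Rham Laplacian on $V$-valued leafwise forms. Then the heat flow $e^{-t\Delta_F}$ preserves smooth forms, and for smooth $u$ the map $t\mapsto e^{-t\Delta_F}u$ is continuous from $[0,+\infty]$ to the $C^\infty$ topology. Its value at $+\infty$ is the orthogonal projection of $u$ onto $\ker\Delta_F$.
\end{The}

\section{A filtered Laplacian and $E_2$ degeneration}

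The Laplacian $\Delta'$ is elliptic but need not preserve the filtration. We replace it by an operator which does, but which need not be self-adjoint.

\begin{Prop}\label{model}
Let $\omega$ be a product metric. Suppose that $\vartheta_N$ is a differential operator of type $(-1,0)$ such that $\vartheta_N-\p_N^\star$ has order zero and $[\p_F,\vartheta_N]=0$. Put
$$\vartheta:=\vartheta_N+\p_F^\star,\hspace{3ex}D:=[\p,\vartheta].$$
Then the generalised kernel ${\cal K}$ of $D$ is a finite-dimensional filtered subcomplex. The spectral projection $\Pi$ onto ${\cal K}$ is a continuous filtered chain map that induces the identity on $E_2(N,F)$. In particular, $E_2({\cal K})\simeq E_2(N,F)$.
\end{Prop}

\pf We have
$$D=[\p_N,\vartheta_N]+\Delta'_F+[\p_N,\p_F^\star].$$
The first two terms preserve types and the third has type $(1,-1)$. So $D$ is block triangular and preserves ${\cal F}^\bullet$. It also commutes with $\p$.

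The operator $D$ and its diagonal blocks have the scalar principal symbol of $\Delta'$. They therefore have compact resolvents and discrete spectra. For small $\lambda\neq 0$ all the diagonal blocks of $D-\lambda$ are invertible, so $(D-\lambda)^{-1}$ preserves the filtration and commutes with $\p$. The same holds for the operators
$$\Pi=\frac{1}{2\pi i}\oint(\lambda-D)^{-1}\,d\lambda,\hspace{3ex}G:=\frac{1}{2\pi i}\oint(D-\lambda)^{-1}\,\frac{d\lambda}{\lambda},$$
where we integrate over a small circle about $0$. Both act continuously on smooth forms, $\Pi$ has finite rank, and $DG=1-\Pi$. With $S:=\vartheta G$ we obtain
$$1-\Pi=\p S+S\p,\hspace{3ex}S({\cal F}^p)\subset{\cal F}^{p-1}.$$

Let $x\in Z_2^p$. Then $S\p x\in{\cal F}^{p+1}$ and $\p S\p x=(1-\Pi)\p x\in{\cal F}^{p+2}$, so $S\p x\in Z_1^{p+1}$. Moreover $\p Sx=x-\Pi x-S\p x\in{\cal F}^p$, so $Sx\in Z_1^{p-1}$. By (\ref{E2}), $x$ and $\Pi x$ define the same class in $E_2$. Since $\Pi$ is also the identity on ${\cal K}$, the last assertion follows. \epf

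\noindent{\it Proof of Theorem \ref{fol}.} $(a)$ In product coordinates, write $u=\sum_Ju_J\wedge dz''_J$, where each $u_J$ is a form in $z'$ depending on the parameter $z''$. Set
$$\vartheta_Nu:=\sum_J(\p^\star_{z'}u_J)\wedge dz''_J,$$
where $\p^\star_{z'}$ is the formal adjoint of $\p$ in the variables $z'$ for the metric $\omega_N$. The transition functions of the frames $dz''_J$ do not depend on $z'$, so $\vartheta_N$ is globally defined. It differs from $\p_N^\star$ by a term of order zero. Its coefficients do not depend on $z''$, so it anticommutes with $\p_F$. Proposition \ref{model} applies and gives $(a)$.

\vspace{1ex}

$(b)$ Since $\omega_N$ does not depend on $z''$, the frames $dz'_I$ define a flat unitary connection on $\Lambda^pN^\star$ along the leaves of $F$. For the same reason, leafwise formal adjoints agree with formal adjoints on $X$. The K\"ahler identities on the leaves give $\Delta_F=2\Delta'_F=2[\pb_F,\pb_F^\star]$. As $\pb_F^\star$ vanishes on ${\cal E}^{p,q}$, we get
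$${\cal H}^{p,q}:={\cal E}^{p,q}\cap\ker\p_F\cap\ker\p_F^\star={\cal E}^{p,q}\cap\ker\pb_F.$$
The operators $\p_N$ and $\pb_F$ anticommute, so $\p_N{\cal H}^{p,q}\subset{\cal H}^{p+1,q}$.

Represent a class in $E_2^{p,q}$ by $u\in{\cal E}^{p,q}$ with $\p_Fu=0$ and $\p_Nu=\p_Fv$. By Theorem \ref{AK}, $e^{-t\Delta'_F}u$ converges in $C^\infty$ to some $u_0\in{\cal H}^{p,q}$, and
$$u-u_0=\lim_{t\to+\infty}\p_Fw_t,\hspace{3ex}w_t:=\int_0^t\p_F^\star e^{-s\Delta'_F}u\,ds.$$
Hence $\p_Nu_0=\lim\p_F(v+\p_Nw_t)$. This form lies in ${\cal H}^{p+1,q}$, which is orthogonal to $\im\p_F$, so it vanishes. Thus $\p u_0=0$.

It remains to see that $u$ and $u_0$ have the same class in $E_2$, although $\im\p_F$ need not be closed. Let $\Pi_0$ be the diagonal part of $\Pi$, that is, the map that $\Pi$ induces on $E_0$. It is continuous, has finite rank and commutes with $\p_F$. Therefore
$$\Pi_0(u-u_0)=\lim_{t\to+\infty}\p_F\Pi_0w_t\in\p_F(\im\Pi_0),$$
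because the last space is finite-dimensional. So $\Pi$ kills the class of $u-u_0$ in $E_1$, hence also in $E_2$. Since $\Pi$ acts as the identity on $E_2$, that class is zero.

Every class in $E_2$ thus has a $\p$-closed representative. Consequently $d_r=0$ for all $r\geq 2$.

\vspace{1ex}

$(c)$ Taking adjoints gives $[\p_F,\p_N^\star]=0$. So Proposition \ref{model} applies with $\vartheta_N=\p_N^\star$. Now $D=\Delta'=\Delta'_N+\Delta'_F$ is self-adjoint and preserves types. Hence ${\cal K}=\ker\Delta'$ is bigraded and has zero differential, which proves both assertions.

Finally, for a bundle-like metric the operator $\vartheta_N$ constructed in $(a)$ equals $\p_N^\star$, because $\omega_F$ does not depend on $z'$. So the hypothesis of $(c)$ holds. \epf

\noindent{\bf References}

\vspace{1ex}

\noindent[AK01] J. A. \'Alvarez L\'opez, Yu. A. Kordyukov --- {\it Long Time Behavior of Leafwise Heat Flow for Riemannian Foliations} --- Compositio Math. {\bf 125} (2001), 129--153.

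\noindent[Buc99] N. Buchdahl --- {\it On Compact K\"ahler Surfaces} --- Ann. Inst. Fourier {\bf 49} (1999), 287--302.

\noindent[Cav12] G. R. Cavalcanti --- {\it Hodge Theory and Deformations of SKT Manifolds} --- arXiv:1203.0493.

\noindent[CR23] I. Chiose, R. R\u{a}sdeaconu --- {\it Remarks on Astheno-K\"ahler Manifolds, Bott--Chern and Aeppli Cohomology Groups} --- Ann. Global Anal. Geom. {\bf 63} (2023).

\noindent[CZ26] S. Chen, F. Zheng --- {\it The Verification of the Streets--Tian Conjecture} --- arXiv:2612.28035.

\noindent[Dem97] J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book.

\noindent[DS02] C. Deninger, W. Singhof --- {\it Real Polarizable Hodge Structures Arising from Foliations} --- Ann. Global Anal. Geom. {\bf 21} (2002).

\noindent[Gau77] P. Gauduchon --- {\it Le th\'eor\`eme de l'excentricit\'e nulle} --- C. R. Acad. Sci. Paris {\bf 285} (1977), 387--390.

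\noindent[GL10] B. Guan, Q. Li --- {\it Complex Monge--Amp\`ere Equations and Totally Real Submanifolds} --- Adv. Math. {\bf 225} (2010), 1185--1223.

\noindent[JY93] J. Jost, S.-T. Yau --- {\it A Nonlinear Elliptic System for Maps from Hermitian to Riemannian Manifolds and Rigidity Theorems in Hermitian Geometry} --- Acta Math. {\bf 170} (1993), 221--254.

\noindent[KS23] H. Kasuya, J. Stelzig --- {\it Complex Non-K\"ahler Manifolds That Are Cohomologically Close to, or Far from, Being K\"ahler} --- arXiv:2303.03641.

\noindent[Lam99] A. Lamari --- {\it Courants k\"ahl\'eriens et surfaces compactes} --- Ann. Inst. Fourier {\bf 49} (1999), 263--285.

\noindent[LUV22] A. Latorre, L. Ugarte, R. Villacampa --- {\it Fr\"olicher Spectral Sequence of Compact Complex Manifolds with Special Hermitian Metrics} --- arXiv:2207.14669.

\noindent[Pop16] D. Popovici --- {\it Degeneration at $E_2$ of Certain Spectral Sequences} --- arXiv:1601.04781.

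\noindent[RT26] Ren, Tang --- {\it A K\"ahler Criterion for Compact Pluriclosed Threefolds} --- arXiv:2612.20003.

\noindent[Sar78] K. S. Sarkaria --- {\it A Finiteness Theorem for Foliated Manifolds} --- J. Math. Soc. Japan {\bf 30} (1978), 687--696.

\end{document}
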